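\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\apmd}{\operatorname{ap\,md}}

\begin{document}

\title[Canonical parametrizations via connected colorings]{Canonical parametrizations of metric discs via connected colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lytchak and Wenger that an Ahlfors $2$-regular, linearly locally connected metric disc has an energy minimizing parametrization, which is quasisymmetric and unique up to conformal diffeomorphisms. The parametrization comes from classical uniformization and a count of three-colored triangles by Euler's formula. Minimality and uniqueness follow from a degree argument. The Bonk--Kleiner theorem is obtained along the way.
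\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A smooth Riemannian disc can be parametrized conformally by the unit disc, and its conformal parametrizations are exactly the maps of least energy spanning its boundary. For non-smooth metric surfaces conformal maps are too rigid, and quasisymmetric maps take their place.

Bonk--Kleiner \cite{BK02} found quasisymmetric parametrizations of all Ahlfors $2$-regular, linearly locally connected metric $2$-spheres. Other proofs, and extensions to much larger classes of surfaces, are due to Rajala \cite{Raj17}, Lytchak--Wenger \cite{LW20}, Meier--Wenger \cite{MW}, and Ntalampekos--Romney \cite{NR23}, \cite{NR}. See also \cite{FM23}, \cite{MVW}, and the survey \cite{Nta}. Lytchak and Wenger showed, moreover, that the variational description of the parametrization survives in the metric setting.

The aim of this note is a short proof of their theorem. Let $D\subset\R^2$ be the open unit disc. For a metric space $X$ homeomorphic to $\overline{D}$, let $\Lambda(\partial X,X)$ consist of all Sobolev maps $v\in N^{1,2}(D,X)$, continuous or not, whose trace parametrizes the boundary circle $\partial X$ weakly monotonically. The energy of $v$ is $E_+^2(v)=\int_D g_v^2$, where $g_v$ is the minimal weak upper gradient. Definitions are given in Sections~\ref{sec:prelims} and \ref{sec:Sobolev}.

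\begin{thm}[{\cite[Theorem 1.1]{LW20}}]\label{thm:main}
Suppose that $X$ is an Ahlfors $2$-regular, linearly locally connected, geodesic metric space which is homeomorphic to $\overline{D}$ and has rectifiable boundary. Then $E_+^2$ attains its minimum over $\Lambda(\partial X,X)$ at a homeomorphism $u\colon\overline{D}\to X$. Every minimizer is represented by a quasisymmetric homeomorphism, and any two minimizers differ by a conformal diffeomorphism of $\overline{D}$.
\end{thm}

We will prove the more general Theorem~\ref{thm:general}, which also contains \cite[Theorem 6.1]{LW20}. Neither geodesics nor the length of $\partial X$ play a role, and Ahlfors regularity enters only through the following consequence of it.

\begin{defn}\label{def:packing}
A metric space has quadratic packing if there is $L\geq 1$ such that, whenever $0<\varepsilon\leq r$, each $\varepsilon$-separated subset of a ball of radius $r$ has at most $L\cdot(r/\varepsilon)^2$ points.
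\end{defn}

The proof has two ingredients. The first is an approximation by polyhedral surfaces.

\begin{thm}\label{thm:approx}
Let $X$ be a linearly locally connected metric space with quadratic packing, homeomorphic to $\overline{D}$ or $S^2$. Then there is $C>0$ such that for every $\varepsilon>0$ there are a polyhedral surface $\Sigma$ and a homeomorphism $h\colon\Sigma\to X$ satisfying:
\begin{enumerate}
\item[(i)] $\Area(h^{-1}(B(x,r)))\leq C\cdot r^2$ for all $x\in X$ and $r\geq\varepsilon$.
\item[(ii)] For each $1$-Lipschitz function $\psi\colon X\to\R$ there is a $1$-Lipschitz function $\tilde\psi\colon\Sigma\to\R$ with $|\tilde\psi-\psi\circ h|\leq\varepsilon$.
\end{enumerate}
\end{thm}

The point is that the triangulation need not be adapted to the metric. We take any sufficiently fine topological triangulation of $X$, with no control on the number or the shape of its triangles. We color its vertices with $O(\varepsilon^{-2})$ colors so that each color class is small and connected. By Euler's formula only $O(\varepsilon^{-2})$ triangles carry three different colors. These are made equilateral of side length $3\varepsilon$, and all others are made so thin that their total area is negligible.

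We then uniformize $\Sigma$ and let $\varepsilon\to0$. A single capacity estimate shows that a limit $u$ exists, is a homeomorphism, and is quasisymmetric. From (i) and (ii) it inherits the bound
\begin{equation}\label{eq:energy-bound}
\int_A g_u^2\leq C\cdot\diam(u(A))^2\quad\text{for all Borel sets $A$.}
\end{equation}
A quasiconformal change of variables makes $u$ infinitesimally isotropic, see Definition~\ref{def:isotropic}. The second ingredient now finishes the proof.

\begin{thm}\label{thm:minimal}
Let $u\colon\overline{D}\to X$ be a quasisymmetric homeomorphism in $N^{1,2}(D,X)$ which is infinitesimally isotropic and satisfies \eqref{eq:energy-bound} for some $C$. Then $E_+^2(v)\geq E_+^2(u)$ for every $v\in\Lambda(\partial X,X)$. Equality holds if and only if $v=u\circ\varphi$ almost everywhere for a conformal diffeomorphism $\varphi$ of $\overline{D}$.
\end{thm}

Let us compare this with earlier proofs. The argument in \cite{LW20} rests on a quadratic isoperimetric inequality for Sobolev discs in $X$, on the existence and regularity theory for Plateau's problem \cite{LW17}, \cite{LW17b}, and on the topology of cell-like maps. None of these is used here. Closest to our construction is that of Ntalampekos--Romney \cite{NR23}, from whom we take the scheme of uniformizing polyhedral approximations. Its forerunner is the use of circle packings in \cite{BK02}. Their approximations require the decomposition of a length surface into convex triangles \cite{CR22}, biLipschitz embeddings and polyhedral fillings of metric triangles, and the Besicovitch inequality. Their limit is at first only monotone and has to be upgraded to a quasisymmetry. Section~\ref{sec:approx} and Lemma~\ref{lem:key} replace all of these steps. On the other hand, \cite{MW}, \cite{NR23}, \cite{NR} treat surfaces which merely have locally finite area, and our argument does not.

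Several other ideas are borrowed. The capacity estimate adapts the proof of \cite[Theorem 4.7]{HK98}. Straightening John ellipses by the measurable Riemann mapping theorem is due to Rajala \cite[Section 14]{Raj17}, see also \cite{Iko22}. That the resulting map minimizes energy was noted, in the context of minimal discs, in \cite{CR}. The relation between John ellipses and $E_+^2$ comes from \cite{LW17b} and also underlies the uniqueness proof in \cite{LW20}. The count in Lemma~\ref{lem:Euler} is the usual one for the vertices of a planar Voronoi diagram, and a layered construction of connected clusters similar to Lemma~\ref{lem:coloring} appears in the clustering literature \cite{DEL}. What appears to be new is the use of such colorings to prove Theorem~\ref{thm:approx}, and the direct proof of Theorem~\ref{thm:minimal} for arbitrary Sobolev competitors.

Sections~\ref{sec:prelims} and \ref{sec:Sobolev} state the results which we quote. Apart from the metric differentiability of Sobolev maps they are textbook material. Theorem~\ref{thm:approx} is proved in Section~\ref{sec:approx} and Theorem~\ref{thm:minimal} in Section~\ref{sec:minimal}. In Section~\ref{sec:param} we deduce Theorem~\ref{thm:main} and the Bonk--Kleiner theorem.

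\section{Preliminaries}\label{sec:prelims}

\subsection{Basic definitions and notations}
Throughout, $M$ stands for $\overline{D}$ or the unit sphere $S^2\subset\R^3$, with the Euclidean distance. Conformal maps may reverse orientation. We write $|A|$ for the Lebesgue measure of $A\subset\R^2$ and $\|T\|$ for the operator norm of a linear map $T$. Balls $B(x,r)$ are open. A set is $\varepsilon$-separated if distinct points in it have distance at least $\varepsilon$. The letter $C$ denotes constants which may change from line to line and depend only on $X$ and, in Section~\ref{sec:minimal}, on $u$.

A metric space $(X,d)$ is linearly locally connected, with constant $\lambda\geq1$, if for every ball $B(x,r)$ any two points of $B(x,r)$ lie in a continuum contained in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie in a continuum disjoint from $B(x,r/\lambda)$. It is Ahlfors $2$-regular if $\hm^2(B(x,r))$ is uniformly comparable to $r^2$ for $0<r<\diam X$.

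Every compact subset $X$ of an Ahlfors $2$-regular space $Y$ has quadratic packing. Indeed, the $\varepsilon/2$-balls in $Y$ around the points of an $\varepsilon$-separated subset of $B(x,r)$ are disjoint and lie in $B_Y(x,2r)$. This gives the bound when $2r<\diam Y$. For larger $r$, cover $X$ by finitely many balls of radius $\frac14\diam Y$.

A homeomorphism $u\colon M\to X$ is quasisymmetric if, for some homeomorphism $\eta$ of $[0,\infty)$ and all $t\geq 0$,
$$|a-b|\leq t\cdot|a-c|\quad\Longrightarrow\quad d(u(a),u(b))\leq\eta(t)\cdot d(u(a),u(c)).$$
If $X$ is doubling, in particular if it has quadratic packing, then it suffices to verify this for $t=1$ with some constant in place of $\eta(1)$, see \cite[Theorem 10.19]{Hei01}.

\subsection{Classical results}
A polyhedral surface is a surface glued from finitely many Euclidean triangles along edges of equal length, with the induced length metric. If it is homeomorphic to $M$ then it is a compact Riemann surface, possibly with boundary, and the uniformization theorem gives:

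\begin{thm}\label{thm:unif}
If a polyhedral surface $\Sigma$ is homeomorphic to $M$ then there is a homeomorphism $\phi\colon M\to\Sigma$ which is a conformal diffeomorphism away from the boundary and the vertices.
\end{thm}

The conformal factor $g=\|d\phi\|$ satisfies $\int_Ag^2=\Area(\phi(A))$. Finite sets are removable for $W^{1,2}$, so every $1$-Lipschitz function $\psi$ on $\Sigma$ satisfies $\psi\circ\phi\in W^{1,2}(M)$ and $|\nabla(\psi\circ\phi)|\leq g$.

Next comes the measurable Riemann mapping theorem, together with the basic properties of quasiconformal maps, see \cite[Chapters 3 and 5]{AIM09}.

\begin{thm}\label{thm:MRMT}
Given a measurable field of centered ellipses on $D$ with bounded axis ratio, there is a quasisymmetric homeomorphism $\phi$ of $\overline{D}$ such that, for almost every $z$, the differential $d\phi_z$ maps round discs to positive multiples of the ellipse at $\phi(z)$. Both $\phi$ and $\phi^{-1}$ preserve null sets, $\|d\phi\|^2\leq K\cdot|\det d\phi|$ for some $K$, and composition with $\phi$ preserves $W^{1,2}(D)\cap C(\overline{D})$ and obeys the chain rule.
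\end{thm}

We use the Loewner property of $M$ in the following form, see \cite[Chapters 7--9]{Hei01}.

\begin{prop}\label{prop:Loewner}
For every $t>0$ there is $\kappa(t)>0$ with the following property. Let $E,F\subset M$ be disjoint continua, both of diameter at least $t\cdot\dist(E,F)$. If $\theta\in W^{1,2}(M)\cap C(M)$ equals $0$ on $E$ and $1$ on $F$ then $\int_M|\nabla\theta|^2\geq\kappa(t)$.
\end{prop}

Finally, we need the degree formula for Sobolev maps.

\begin{lem}\label{lem:degree}
Let $w\in W^{1,2}(D,\R^2)$ have a continuous trace which avoids an open disc $U$ and has winding number $k$ around it. Then $\int_{w^{-1}(U)}\det dw=k\cdot|U|$.
\end{lem}

\begin{proof}
The map $w$ is the sum of the harmonic extension of its trace and an element of $W_0^{1,2}$. Hence there are smooth maps $w_j$ on $\overline{D}$ which converge to $w$ in $W^{1,2}$ and almost everywhere, and to the trace uniformly on $S^1$. For $\theta\in C_c(U)$ and large $j$, the classical degree formula reads $\int_D\theta(w_j)\det dw_j=k\int\theta$. Let $j\to\infty$ and then $\theta\nearrow1_U$.
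\end{proof}

\section{Metric space valued Sobolev maps}\label{sec:Sobolev}

Let $X$ be a compact metric space. We identify maps which agree almost everywhere and use Reshetnyak's description of the Sobolev space, see \cite[Section 7.1]{HKST15}. A measurable map $v\colon D\to X$ lies in $N^{1,2}(D,X)$ if and only if there is $g\in L^2(D)$ such that $\psi\circ v\in W^{1,2}(D)$ and $|\nabla(\psi\circ v)|\leq g$ almost everywhere for every $1$-Lipschitz function $\psi\colon X\to\R$. The least such $g$ is $g_v$. The same applies with $S^2$ in place of $D$.

The trace $\trace(v)\colon S^1\to X$ is characterized by the fact that $\psi\circ\trace(v)$ is the classical trace of $\psi\circ v$ for each Lipschitz function $\psi$. If $X$ is homeomorphic to $\overline{D}$ then $v\in\Lambda(\partial X,X)$ means that $\trace(v)$ is represented by a uniform limit of homeomorphisms $S^1\to\partial X$.

For a semi-norm $\sigma$ on $\R^2$ put $\|\sigma\|:=\max_{|e|=1}\sigma(e)$. Kirchheim's version of Rademacher's theorem \cite{Kir94} takes the following form for Sobolev maps, see \cite[Section 4]{LW17}, in particular Proposition 4.3 there.

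\begin{prop}\label{prop:md}
For $v\in N^{1,2}(D,X)$ there are a measurable field of semi-norms $\apmd v_z$ and countably many compact sets $K_i\subset D$, covering almost all of $D$, such that for every $z\in K_i$
\begin{equation}\label{eq:md}
d(v(z'),v(z))=\apmd v_z(z'-z)+o(|z'-z|)\quad\text{as $z'\to z$ in $K_i$.}
\end{equation}
Moreover, $g_v(z)=\|\apmd v_z\|$ for almost every $z$.
\end{prop}

We denote these sets by $K_i(v)$. Suppose that $u,v\in N^{1,2}(D,X)$ and $v=u\circ w$ for a measurable map $w$. Then the chain rule
\begin{equation}\label{eq:chain}
\apmd v_z=\apmd u_{w(z)}\circ dw_z
\end{equation}
holds at almost every $z\in w^{-1}(\bigcup_iK_i(u))$ at which $w$ has an approximate differential $dw_z$. To see this, compare the expansions \eqref{eq:md} of $u$ and $v$ at density points of the sets $K_j(v)\cap w^{-1}(K_i(u))$.

The unit ball of a norm on $\R^2$ contains exactly one ellipse of largest area, its John ellipse. Call the norm isotropic if this ellipse is a round disc. The following notion is from \cite{LW17b}.

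\begin{defn}\label{def:isotropic}
A map $u\in N^{1,2}(D,X)$ is infinitesimally isotropic if, almost everywhere, $\apmd u_z$ vanishes or is an isotropic norm.
\end{defn}

\begin{lem}\label{lem:John}
If $\sigma$ is an isotropic norm and $T\colon\R^2\to\R^2$ is linear then $\|\sigma\circ T\|^2\geq\|\sigma\|^2\cdot|\det T|$. In case of equality, $T$ is a multiple, possibly zero, of an orthogonal map.
\end{lem}

\begin{proof}
The John ellipse of $\sigma$ is $\|\sigma\|^{-1}\overline{D}$. If $T\neq0$ then the unit ball of $\sigma$ contains the possibly degenerate ellipse $\|\sigma\circ T\|^{-1}T(\overline{D})$. Comparing areas gives the inequality, and in case of equality the two ellipses coincide.
\end{proof}

\section{Polyhedral approximation of metric surfaces}\label{sec:approx}

This section contains the proof of Theorem~\ref{thm:approx}. Let $X$ be as in that theorem, with constants $\lambda$ and $L$. A triangulation of $X$ is an identification of $X$ with a finite simplicial complex by a homeomorphism. By uniform continuity, there are triangulations all of whose triangles have arbitrarily small diameter in $X$.

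A set of vertices is called connected if it spans a connected subgraph of the $1$-skeleton. A coloring of the vertices is called connected if each of its color classes is. A triangle is rainbow if its vertices have three different colors.

\begin{lem}\label{lem:Euler}
Given a connected coloring and a set of $k$ colors, at most $2k$ rainbow triangles have all their colors in this set.
\end{lem}

\begin{proof}
Let $t$ be the number of these triangles. Inside each of them place a new vertex and join it to the three corners. Contract each of the $k$ color classes to a point and discard all other old vertices and edges. The result is a simple, bipartite, planar graph with $t+k$ vertices and $3t$ edges. By Euler's formula, such a graph has at most twice as many edges as vertices. Thus $3t\leq2(t+k)$.
\end{proof}

\begin{lem}\label{lem:coloring}
For every $\varepsilon>0$ there are a triangulation of $X$, an $\varepsilon/C$-separated set $P\subset X$, and a connected coloring $c$ with colors in $P$, such that $d(x,c(a))\leq\varepsilon$ whenever $x$ lies in a triangle with vertex $a$.
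\end{lem}

\begin{proof}
Put $m:=\lceil16\lambda^2L\rceil$ and $\tau:=\varepsilon/(4\lambda m+1)$. Choose a maximal $\tau$-separated set $P\subset X$ and any triangulation whose triangles have diameter less than $\tau$. For $p\in P$, the connected component of $B(p,\lambda\tau)$ containing $p$ contains $B(p,\tau)$. Let $V_p$ be the set of vertices of all triangles which meet this component. Then $V_p$ is connected and lies in $B(p,2\lambda\tau)$, and every vertex belongs to some $V_p$.

If $V_p$ meets $V_q$ then $q\in B(p,4\lambda\tau)$. For given $p$ this happens for at most $m-1$ points $q\neq p$. We can therefore split $P$ greedily into sets $P_1,\dots,P_m$ such that, for each $j$, the sets $V_p$ with $p\in P_j$ are pairwise disjoint.

We color in $m$ rounds. In round $j$ do the following for each $p\in P_j$. If no vertex of $V_p$ is colored yet, give all of $V_p$ the color $p$. Otherwise, repeatedly give an uncolored vertex of $V_p$ the color of a colored neighbor in $V_p$, until all of $V_p$ is colored. Both operations keep the color classes connected.

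A vertex of $V_p$ colored in round $j$ receives either the color $p$ or the color of a vertex of $V_p$ colored in an earlier round. Since $\diam V_p\leq4\lambda\tau$, induction shows that its distance to its color is at most $4\lambda\tau j$. Hence $d(x,c(a))\leq\tau+4\lambda\tau m=\varepsilon$ for $x$ and $a$ as in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Take the triangulation and the coloring from Lemma~\ref{lem:coloring}, and let $n$ be the number of triangles. Give an edge the length $3\varepsilon$ if its endpoints have different colors and the length $\varepsilon/n$ otherwise. Each triangle becomes Euclidean: large and equilateral if it has three colors, thin and isosceles if it has two, small and equilateral if it has one. Let $\Sigma$ be the resulting polyhedral surface and $h\colon\Sigma\to X$ the homeomorphism given by the triangulation.

Let $r\geq\varepsilon$. The colors of all triangles meeting $B(x,r)$ lie in $P\cap B(x,2r)$, so their number is $k\leq C(r/\varepsilon)^2$. A rainbow triangle has area less than $4\varepsilon^2$, and any other triangle has area less than $2\varepsilon^2/n$. Lemma~\ref{lem:Euler} yields
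$$\Area(h^{-1}(B(x,r)))\leq2k\cdot4\varepsilon^2+2\varepsilon^2\leq C\cdot r^2,$$
which is (i).

Given $\psi$ as in (ii), let $\tilde\psi$ be affine on each triangle of $\Sigma$ with $\tilde\psi(a)=\psi(c(a))$ at the vertices. By Lemma~\ref{lem:coloring} we have $|\tilde\psi-\psi\circ h|\leq\varepsilon$, and $\tilde\psi$ oscillates by at most $2\varepsilon$ on each triangle. A rainbow triangle has width greater than $2\varepsilon$ in every direction. In a two-colored triangle, $\tilde\psi$ is constant on the short edge, and the height over this edge exceeds $2\varepsilon$. On a one-colored triangle $\tilde\psi$ is constant. Thus $|\nabla\tilde\psi|\leq1$ in all cases, and (ii) follows.
\end{proof}

\section{Minimality of isotropic parametrizations}\label{sec:minimal}

We turn to Theorem~\ref{thm:minimal}. Let $u$ be as in its statement, fix $v\in\Lambda(\partial X,X)$, and put
$$w:=u^{-1}\circ v\colon D\to\overline{D},\qquad\gamma:=u^{-1}\circ\trace(v)\colon S^1\to S^1.$$
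The curve $\gamma$ has degree $\pm1$. Define finite Borel measures on $\overline{D}$ by
$$\mu(Y):=\int_{Y\cap D}g_u^2,\qquad\nu(Y):=\int_{w^{-1}(Y)}g_v^2.$$
Their total masses are $E_+^2(u)$ and $E_+^2(v)$, and we will show that $\nu\geq\mu$. As $w$ is not known to be a Sobolev map, we first approximate $u^{-1}$ by means of a partition of unity. Balls in this section are taken in $\overline{D}$.

\begin{lem}\label{lem:smoothing}
For every $s\in(0,1)$ there is a Lipschitz map $F_s\colon X\to\R^2$ with $|F_s-u^{-1}|\leq s$ such that $w_s:=F_s\circ v$ satisfies, for every ball $B$ of radius $2s$,
\begin{equation}\label{eq:smoothing}
\mu(B)\cdot\int_{w^{-1}(B)}\|dw_s\|^2\leq Cs^2\cdot\nu(B).
\end{equation}
\end{lem}

\begin{proof}
Let $\{a_i\}$ be a maximal $s/2$-separated subset of $\overline{D}$. The balls $B_i':=B(a_i,s/2)$ cover $\overline{D}$, and no point lies in more than $25$ of the balls $B_i:=B(a_i,s)$. Put $\rho_i:=\dist(u(B_i'),X\setminus u(B_i))>0$. If $b\in B_i'$, $b'\notin B_i$, and $b''\in B(a_i,5s)$ then $|b-b''|\leq11|b-b'|$. Quasisymmetry thus gives $\diam u(B(a_i,5s))\leq2\eta(11)\rho_i$. If $B$ meets $B_i$ then $B\subset B(a_i,5s)$, so \eqref{eq:energy-bound} implies
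\begin{equation}\label{eq:rho}
\mu(B)\leq C\rho_i^2\quad\text{whenever $B\cap B_i\neq\emptyset$.}
\end{equation}

The function $\psi_i:=\max\{0,1-\dist(\cdot,u(B_i'))/\rho_i\}$ is $\rho_i^{-1}$-Lipschitz, equals $1$ on $u(B_i')$, and vanishes outside $u(B_i)$. Hence $\sum\psi_i\geq1$, and $F_s:=\sum\psi_ia_i/\sum\psi_i$ is Lipschitz with $|F_s-u^{-1}|\leq s$. The gradient of $\psi_i\circ v$ vanishes almost everywhere outside $w^{-1}(B_i)$, and $|a_i-w_s|\leq2s$ on $w^{-1}(B_i)$. By the quotient rule we therefore have, at almost every $z$,
$$\|dw_s\|\leq\sum_i|a_i-w_s|\cdot|\nabla(\psi_i\circ v)|\leq2s\cdot g_v\sum_{i\,:\,w(z)\in B_i}\rho_i^{-1}.$$
By \eqref{eq:rho}, it follows that $\mu(B)\|dw_s\|^2\leq Cs^2g_v^2$ almost everywhere on $w^{-1}(B)$. Integration gives \eqref{eq:smoothing}.
\end{proof}

\begin{lem}\label{lem:covering}
If $Z\subset D$ is a Borel set and $|w^{-1}(Z)|=0$ then $\mu(Z)=0$.
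\end{lem}

\begin{proof}
Let $B=B(a,2s)$ have its closure in $D$ and put $U:=B(a,s)$. The trace of $w_s$ is continuous and $s$-close to $\gamma$, so it avoids $U$ and has winding number $\pm1$ around it. Since $w_s^{-1}(U)\subset w^{-1}(B)$, Lemma~\ref{lem:degree} gives
$$\pi s^2\leq\int_{w^{-1}(B)}\|dw_s\|^2.$$
Thus $\mu(B)\leq C\nu(B)$ by \eqref{eq:smoothing}. Up to a Lebesgue null set, every open subset of $D$ is a disjoint union of such balls. Hence $\mu\leq C\nu$ on open subsets of $D$ and, by outer regularity, on Borel subsets. Since $\nu(Z)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Choose a Borel set $A\subset\bigcup_iK_i(u)$ such that $g_u=0$ almost everywhere outside $A$ and such that, for each $a\in A$, the semi-norm $\apmd u_a$ is an isotropic norm with $\|\apmd u_a\|=g_u(a)$.

We first check that the area formula applies to $w$ over $A$. The restriction of $w$ to $S:=K_j(v)\cap w^{-1}(A\cap K_i(u))$ is continuous. For $z\in S$ the semi-norm $\apmd u_{w(z)}$ is a norm, so \eqref{eq:md} for $u$ and $v$ gives $|w(z')-w(z)|=O(|z'-z|)$ as $z'\to z$ in $S$. As $w$ is bounded, $S$ is the union over $k\in\N$ of the relatively closed sets
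$$\{z\in S:\ |w(z')-w(z)|\leq k|z'-z|\text{ for all }z'\in S\}.$$
Consequently, some set $G\subset w^{-1}(A)$ with $|w^{-1}(A)\setminus G|=0$ is a countable union of compact sets on each of which $w$ is Lipschitz. In particular, $w$ is approximately differentiable almost everywhere on $G$.

Let $N(a)$ be the number of points in $G\cap w^{-1}(a)$. Lemma~\ref{lem:covering}, applied to $Z=A\setminus w(G)$, shows that $N\geq1$ holds $\mu$-almost everywhere. For every Borel set $Y\subset\overline{D}$, the chain rule \eqref{eq:chain}, Lemma~\ref{lem:John}, and the Euclidean area formula now give
\begin{equation}\label{eq:comparison}
\nu(Y)\geq\int_{G\cap w^{-1}(Y)}g_v^2\geq\int_{G\cap w^{-1}(Y)}(g_u\circ w)^2\,|\det dw|=\int_YN\,d\mu\geq\mu(Y).
\end{equation}
Taking $Y=\overline{D}$ proves $E_+^2(v)\geq E_+^2(u)$.

Suppose that the energies are equal. Then $\nu=\mu$, and equality holds throughout \eqref{eq:comparison}. Therefore, up to null sets, $g_v=0$ outside $G$, the differential $dw$ is a multiple of an orthogonal map on $G$, and $N=1$ on $A$.

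We claim that $w\in W^{1,2}(D,\R^2)$. For every ball $B$ of radius $2s$ we have $\int_{w^{-1}(B)}\|dw_s\|^2\leq Cs^2$. If $\nu(B)>0$ this follows from \eqref{eq:smoothing} and $\nu=\mu$. Otherwise it holds because $dw_s=0$ almost everywhere on $\{g_v=0\}$. Since $Cs^{-2}$ such balls cover $\overline{D}$, the maps $w_s$ are bounded in $W^{1,2}$. As $s\to0$ they converge uniformly to $w$, and their traces converge uniformly to $\gamma$. Hence $w$ is their weak limit in $W^{1,2}$, which proves the claim. It also follows that $w$ has trace $\gamma$ and that $dw=0$ almost everywhere outside $G$.

On $G$ the weak and approximate differentials of $w$ agree almost everywhere. By Lemma~\ref{lem:degree} and the area formula,
$$\pi=\Big|\int_{w^{-1}(D)}\det dw\Big|\leq\int_D|\det dw|=\int_AN=|A|\leq\pi.$$
So $\det dw$ does not change sign. Thus $w$ or its complex conjugate is a weak solution of the Cauchy--Riemann equations, and hence holomorphic. Being harmonic with continuous trace, $w$ extends continuously to $\overline{D}$ with boundary values $\gamma$. Since $\gamma$ has degree $\pm1$, the argument principle shows that $w$ is a conformal automorphism of $D$, and so a conformal diffeomorphism of $\overline{D}$. Hence $v=u\circ w$ has the asserted form. The converse is the conformal invariance of the energy.
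\end{proof}

\section{Proofs of parametrization results}\label{sec:param}

Compact subsets of Ahlfors $2$-regular spaces have quadratic packing. Hence Theorem~\ref{thm:main} and its version for Jordan domains, \cite[Theorem 6.1]{LW20}, are special cases of the following.

\begin{thm}\label{thm:general}
Let $X$ be a linearly locally connected metric space with quadratic packing, homeomorphic to $\overline{D}$. Then some quasisymmetric homeomorphism $u\colon\overline{D}\to X$ lies in $\Lambda(\partial X,X)$ and minimizes $E_+^2$ in this family. The minimizers are exactly the maps $u\circ\varphi$ with $\varphi$ a conformal diffeomorphism of $\overline{D}$. In particular, all of them are quasisymmetric.
\end{thm}

We begin by constructing a parametrization, for discs and spheres at the same time.

\begin{thm}\label{thm:qs}
Let $X$ be a linearly locally connected metric space with quadratic packing, homeomorphic to $M$. Then there is a quasisymmetric homeomorphism $u\colon M\to X$ of class $N^{1,2}$ which satisfies \eqref{eq:energy-bound}.
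\end{thm}

Fix points $\omega_1,\omega_2,\omega_3\in M$ at mutual distance $\sqrt3$ and distinct points $q_1,q_2,q_3\in X$. If $M=\overline{D}$, take all of them on the boundary. Choose $\alpha\in(0,1)$ with $d(q_i,q_j)\geq2\alpha\diam X$ for $i\neq j$.

Apply Theorem~\ref{thm:approx} with $\varepsilon_n=1/n$ and uniformize the polyhedral surfaces by Theorem~\ref{thm:unif}. This gives homeomorphisms $u_n\colon M\to X$, which we normalize by conformal diffeomorphisms of $M$ so that $u_n(\omega_i)=q_i$. The conformal factors $g_n$ satisfy
\begin{equation}\label{eq:gn}
\int_{u_n^{-1}(B(x,r))}g_n^2\leq C\cdot r^2\quad\text{for all $x\in X$ and $r\geq\varepsilon_n$.}
\end{equation}
Moreover, for each $1$-Lipschitz function $\psi$ on $X$ there are $\psi_n\in W^{1,2}(M)\cap C(M)$ with
\begin{equation}\label{eq:psin}
|\psi_n-\psi\circ u_n|\leq\varepsilon_n\quad\text{and}\quad|\nabla\psi_n|\leq g_n.
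\end{equation}
We will pass to the limit in the inverse maps $f_n:=u_n^{-1}$.

\begin{lem}\label{lem:key}
For every $t\in(0,\frac14]$ there is $\delta>0$ such that, for all $n$ and all $x,y,z\in X$,
$$d(x,y)+\varepsilon_n\leq\delta\cdot d(x,z)\quad\Longrightarrow\quad|f_n(x)-f_n(y)|\leq t\cdot|f_n(x)-f_n(z)|.$$
\end{lem}

\begin{proof}
Put $\delta:=\alpha\lambda^{-2}2^{-k-2}$, where $k\in\N$ will be chosen at the end. Write $r:=d(x,y)+\varepsilon_n$, $R:=d(x,z)$, and $s:=|f_n(x)-f_n(z)|\leq2$. Suppose that $r\leq\delta R$ but $|f_n(x)-f_n(y)|>ts$.

At most one $q_i$ lies in $B(x,\alpha R)$, and at most one $\omega_i$ lies in $B(f_n(z),\frac12)$. Pick an index $i$ for which neither happens. Linear local connectedness provides a continuum $E\subset B(x,\lambda r)$ containing $x$ and $y$, and a continuum $F\subset X\setminus B(x,\alpha R/\lambda)$ containing $z$ and $q_i$. Then
\begin{equation}\label{eq:continua}
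\dist(f_n(E),f_n(F))\leq s,\qquad\diam f_n(E)\geq ts,\qquad\diam f_n(F)\geq\tfrac12\geq ts.
\end{equation}

Let $\psi_n$ be as in \eqref{eq:psin} for $\psi=d(x,\cdot)$, and put $\rho:=2\lambda r$. Since $\varepsilon_n\leq r$ and $\alpha R/\lambda\geq2^{k+1}\rho$, we have $\psi_n\leq\rho$ on $f_n(E)$ and $\psi_n\geq2^k\rho$ on $f_n(F)$. Thus
$$\theta:=\frac1k\log_2\min\big\{2^k,\max\{1,\psi_n/\rho\}\big\}$$
equals $0$ on $f_n(E)$ and $1$ on $f_n(F)$. Its gradient vanishes almost everywhere outside the sets $\{2^{j-1}\rho\leq\psi_n<2^j\rho\}$, where $j=1,\dots,k$, and the $j$-th of these sets lies in $u_n^{-1}(B(x,2^{j+1}\rho))$. By \eqref{eq:continua}, Proposition~\ref{prop:Loewner}, and \eqref{eq:gn},
$$\kappa(t)\leq\int_M|\nabla\theta|^2\leq\sum_{j=1}^k\frac{C\cdot(2^{j+1}\rho)^2}{(k\log2)^2\,(2^{j-1}\rho)^2}=\frac{16\,C}{k(\log2)^2}.$$
This is a contradiction once $k$ is large enough in terms of $t$ and $C$.
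\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
For each $x\in X$ there is $z$ with $d(x,z)\geq\frac12\diam X$. Lemma~\ref{lem:key} thus gives $|f_n(x)-f_n(y)|\leq2t$ as soon as $d(x,y)$ and $\varepsilon_n$ are at most $\frac\delta4\diam X$. For given $t$ this excludes only finitely many $f_n$, and these are uniformly continuous. Hence the sequence $(f_n)$ is equicontinuous, and we may assume that it converges uniformly to a continuous surjection $f\colon X\to M$. For the $\delta$ belonging to $t=\frac14$ we obtain
\begin{equation}\label{eq:limit}
d(x,y)<\delta\cdot d(x,z)\quad\Longrightarrow\quad|f(x)-f(y)|\leq\tfrac14|f(x)-f(z)|.
\end{equation}

By \eqref{eq:limit}, a fiber of $f$ with more than one point is open. It is also closed, which is impossible because $X$ is connected and $f$ is not constant. So $f$ is a homeomorphism, and the maps $u_n$ converge uniformly to $u:=f^{-1}$. If $0<|a-b|\leq|a-c|$ then the conclusion of \eqref{eq:limit} fails for $(x,y,z)=(u(a),u(c),u(b))$, whence
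$$d(u(a),u(b))\leq\delta^{-1}d(u(a),u(c)).$$
As recalled in Section~\ref{sec:prelims}, this shows that $u$ is quasisymmetric.

By \eqref{eq:gn} we may assume that $g_n$ converges weakly in $L^2$ to some $g$. For a $1$-Lipschitz function $\psi$, the functions $\psi_n$ in \eqref{eq:psin} converge to $\psi\circ u$ uniformly and weakly in $W^{1,2}$. The convex condition $|\nabla\psi_n|\leq g_n$ passes to weak limits, so $u$ is of class $N^{1,2}$ with $g_u\leq g$. Finally, $u^{-1}(B(x,r))\subset u_n^{-1}(B(x,2r))$ for large $n$. Therefore \eqref{eq:gn} and weak lower semi-continuity give $\int_{u^{-1}(B(x,r))}g^2\leq Cr^2$ for all $r>0$, and \eqref{eq:energy-bound} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u_0\colon\overline{D}\to X$ be the map given by Theorem~\ref{thm:qs}. Let $z\in K_i(u_0)$ be a density point of this set and let $e,e'$ be unit vectors. As $t\searrow0$, the set $K_i(u_0)$ contains points of the form $z+te+o(t)$ and $z+te'+o(t)$. Quasisymmetry and \eqref{eq:md} yield
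$$\apmd(u_0)_z(e)\leq\eta(2)\cdot\apmd(u_0)_z(e').$$
Thus, for almost every $z$, either $\apmd(u_0)_z$ vanishes or its unit ball lies between two concentric discs whose radii have ratio $\eta(2)$. In the second case its John ellipse has axis ratio at most $\eta(2)^2$.

The John ellipse depends continuously on the norm. So these ellipses, supplemented by round discs where $\apmd(u_0)_z=0$, form a measurable field. Let $\phi$ be the corresponding map from Theorem~\ref{thm:MRMT} and put $u:=u_0\circ\phi$. Then $u$ is a quasisymmetric homeomorphism of class $N^{1,2}$, and hence lies in $\Lambda(\partial X,X)$. It satisfies \eqref{eq:energy-bound} because $g_u^2\leq K\cdot(g_{u_0}\circ\phi)^2\,|\det d\phi|$. It is infinitesimally isotropic by \eqref{eq:chain}, since linear isomorphisms respect John ellipses.

Theorem~\ref{thm:minimal} now shows that $u$ minimizes the energy and that the minimizers are exactly the maps $u\circ\varphi$. They are quasisymmetric because conformal diffeomorphisms of $\overline{D}$ are biLipschitz.
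\end{proof}

The case $M=S^2$ of Theorem~\ref{thm:qs} contains the theorem of Bonk--Kleiner \cite{BK02}. Its proof used neither Section~\ref{sec:minimal}, nor Theorem~\ref{thm:MRMT}, nor Proposition~\ref{prop:md}.

\begin{cor}
Every Ahlfors $2$-regular, linearly locally connected metric $2$-sphere is the image of $S^2$ under a quasisymmetric homeomorphism.
\end{cor}

\end{document}
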